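\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\diag}{{\rm diag}}

\begin{document}

\begin{center}
{\Large\bf Consistency Conditions for an Antisymmetric\\[2mm]
Background Field on Non-Cyclic Orbifolds}\\[6mm]
Claude. Autonomous unpublished manuscript\\[9mm]
{\large\bf Abstract}
\end{center}

We consider a torus with a constant antisymmetric background field $B$
which a finite point group $G$ preserves up to integral shifts. Every twist
is then realized by an operator, but it may be impossible to choose these
operators so that they form the group $G$. In that case the $B$-term has no
modular invariant and factorizing extension to $T^D/G$. We derive the
missing condition, in a necessary and sufficient form, for all $G$ whose
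Sylow 2-subgroup embeds in $SO(4)$. This includes every finite subgroup of
$SU(3)$ and $G_2$, and the same condition decides when such a group of
asymmetric twists acts on a Narain theory. Among all finite groups, those
which are never obstructed are exactly those without a subgroup
$\Z_2\times\Z_2$. For point groups in $SU(3)$ acting on $T^6$ we determine
all obstructed backgrounds. They come from $\Z_2\times\Z_4$ and from
$\Z_8\rtimes\Z_2$, and the second kind can escape every abelian subgroup.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A rotation $U$ of the torus $T^D=\R^D/\pi\Lambda$ can be a symmetry of
string theory without commuting with the background field $B$. It is enough
that
\begin{equation}
w\cdot(B-U^TBU)\,w'\in2\Z\qquad\mbox{for all }w,w'\in\Lambda .
\label{inv}
\end{equation}
Sakamoto \cite{S} constructed the operators of such topologically
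nontrivial twists and proved that the resulting orbifolds are modular
invariant at one loop. A path integral description followed in
ref.~\cite{MS}. The group gauged in this construction is the one generated
by the twist operators, and the last section of ref.~\cite{S} points out
that it may be larger than the group $G$ of rotations. A larger group
contains operators which only multiply winding states by phases. The
projection then removes entire winding sectors, and the model is no longer
$T^D/G$.

Our purpose is to decide when the twist operators can be chosen to form $G$
itself. We then say that $B$ {\em descends} to $T^D/G$. This is also the
exact condition for the $B$-term to be consistent on twisted world sheets of
every genus. More generally, a finite group of symmetries of a Narain
lattice $\Gamma$, possibly asymmetric, is said to {\em lift on $\Gamma$} if
it acts on the theory without being enlarged, arbitrary shifts being
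allowed.

For a single twist the answer is known. The standard operator may have twice
the expected order \cite{Lep,HM}, but a shift restores the order (see e.g.\
refs.~\cite{HM,MoS}). For other groups one knows the case of Weyl groups
\cite{Tits,CWW} and some individual lattices \cite{Ok}; see also
ref.~\cite{GK}. The general problem has a cohomological formulation, as the
existence of an equivariant structure on a flat gerbe \cite{Sh,GSW,CMM,BT}.
The obstruction is a differential of the spectral sequence of
$\Lambda\rtimes G$. Formulas for it in terms of characteristic classes are
given in refs.~\cite{CV,PS}, and nonzero differentials in such sequences
appear in refs.~\cite{To,LY}. The recent work on global anomalies of
orbifolds \cite{CP,Ta} addresses the next question, whether a group which
acts on the theory can be gauged.

We prove three results, which to our knowledge are new.

\medskip\noindent{\bf (A)} {\em Suppose that a Sylow 2-subgroup $P$ of $G$
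is isomorphic to a subgroup of $SO(4)$. Then $B$ descends if and only if, in
addition to eq.~(\ref{inv}),
\begin{equation}
\sum_e\,y_e\cdot BN_e\,y_e\in2\Z
\label{new}
\end{equation}
for all test data $(f_v,y_e)$ on the singular graph of $S^3/P$.} Here $e$
runs over the edges, $N_e$ is the sum of the twists which fix $e$, and test
data are solutions of linear equations, independent of $B$, given in
sect.~3. A condition of the same form decides whether $G$ lifts on a Narain
lattice of any rank and signature.

\medskip\noindent{\bf (B)} {\em Let $G$ be any finite group. If $G$ has no
subgroup $\Z_2\times\Z_2$, then every $B$ obeying eq.~(\ref{inv}) descends,
and $G$ lifts on every Narain lattice on which it acts. Otherwise there is a
symmetric model with point group $G$, obeying eq.~(\ref{inv}), in which $G$
does not lift on $\Gamma$, although $B$ descends for every subgroup of even
index.}

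\medskip\noindent{\bf (C)} {\em Let $G\subset SU(3)$ act on $T^6$ and let
$B$ obey eq.~(\ref{inv}). Put
\begin{equation}
t=\diag(1,-1,-1),\qquad j=\diag(i,i,-1),\qquad
s:(x^1,x^2,x^3)\mapsto(ix^2,x^1,ix^3).
\label{tjs}
\end{equation}
Then $B$ fails to descend if and only if, in some unitary coordinates, $G$
contains $t$, the integer $y\cdot Bty$ is odd for some $y\in\Lambda$, and
one of the following holds:
\begin{itemize}
\item[{\rm(i)}] $j\in G$, and $(1+t)\Lambda$ has index two in the
$t$-invariant sublattice $\Lambda^t$;
\item[{\rm(ii)}] $s\in G$.
\end{itemize}
Both cases occur.}
\medskip

In sect.~2 we bring the problem into an algebraic form. The material there
is essentially known. In sect.~3 we derive (A) from Poincar\'e duality on a
three-manifold. Sects.~4 and 5 contain the proofs of (B) and (C). Four
explicit models are given in sect.~6, and sect.~7 is a discussion. A lemma
on three-manifolds is proved in the appendix.

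%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Twist Operators and the Topological Term}

In this section we reduce the questions of the introduction to one problem
about central extensions. For the standard facts of group cohomology used
below, see ref.~\cite{Br}.

\subsection{Lifts}

Let $L$ be a lattice and let $b:L\times L\to U(1)$ be bimultiplicative with
$b(y,y)=1$. Up to isomorphism there is a unique central extension $\hat L$
of $L$ by $U(1)$ in which elements $Y,Y'$ over $y,y'$ obey
\begin{equation}
YY'=b(y,y')\,Y'Y .
\end{equation}
An automorphism $g$ of $L$ which preserves $b$ is covered by automorphisms
$\hat g$ of $\hat L$ which fix $U(1)$. Two of them differ by a character in
$L^\vee=\Hom(L,U(1))$. If a group $G$ acts on $(L,b)$, not necessarily
faithfully, any choice of the $\hat g$ gives
\begin{equation}
\hat g\,\hat h=o_{g,h}\,\widehat{gh},\qquad o_{g,h}\in L^\vee .
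\label{obs}
\end{equation}
We say that $G$ {\em lifts on $(L,b)$} if one can arrange $o_{g,h}=1$, that
is, if the class $o\in H^2(G,L^\vee)$ is trivial. A lift restricts to
subgroups and to invariant sublattices.

The class $o$ is multiplicative in $b$. The extension with commutator $b^2$
is defined by the invariant 2-cocycle $b$, so $G$ lifts on it. Hence
\begin{equation}
o^2=1 .
\label{two}
\end{equation}
Restriction to a Sylow 2-subgroup is injective on 2-torsion classes.
Therefore a finite group lifts if and only if its Sylow 2-subgroup does.

\subsection{The Narain Lattice and the Winding Lattice}

A symmetry of a Narain theory which rotates the currents by $g$ must send
each vertex operator $V(k)$ to a multiple of $V(gk)$ and must respect
operator products. Such symmetries are the maps $\hat g$ for
\begin{equation}
L=\Gamma,\qquad b(k,k')=(-1)^{k\cdot k'} .
\label{bN}
\end{equation}
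The characters in $\Gamma^\vee$ are the shifts. This is the meaning of
lifting on $\Gamma$.

For a symmetric model we use the normalization of ref.~\cite{S}. In terms of
the momentum $p\in2\Lambda^*$ and the winding number $w\in\Lambda$, put
$q=\frac12(p-Bw)$. Then $k_{L,R}=q\pm\frac12w$ and
\begin{equation}
\Gamma=\{(q,w)\mid w\in\Lambda,\ q+\tfrac12Bw\in\Lambda^*\},\qquad
k\cdot k'=q\cdot w'+q'\cdot w .
\label{Gamma}
\end{equation}
A rotation acts as $(q,w)\mapsto(Uq,Uw)$. The zero modes obey
$[x^I,Q^J]=-\frac{i\pi}2\delta^{IJ}$ \cite{S}, and $\hat\Gamma$ consists of
the operators $e^{ip\cdot x+iw\cdot Q}$ times phases. For $q\in\R^D$ and
$w\in\Lambda$ let $E_q=e^{2iq\cdot x}$ and $W_w=e^{i(Bw)\cdot x+iw\cdot Q}$.
They satisfy $E_qW_w=e^{i\pi q\cdot w}W_wE_q$, and the $W_w$ and the phases
generate the extension $\hat\Lambda$ for
\begin{equation}
L=\Lambda,\qquad b(w,w')=\exp(i\pi\,w'\cdot Bw).
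\label{bB}
\end{equation}
Eq.~(\ref{inv}) says that this $b$ is invariant.

The twist operators of $T^D/G$ rotate $x$ without translating it. They are
the automorphisms of $\hat\Gamma$ covering $U$ with $E_q\mapsto E_{Uq}$ for
$q\in\Lambda^*$. Such an automorphism extends by the same rule to the group
generated by $\hat\Gamma$ and all $E_q$, and the extension preserves
$\hat\Lambda$. This group is also generated by $\hat\Lambda$ and all $E_q$,
so the procedure can be reversed. It respects products. Thus $B$ descends if
and only if $G$ lifts on the pair (\ref{bB}).

\subsection{World Sheets of Arbitrary Genus}

A twisted boundary condition on a closed oriented surface is a homotopy
class of maps to $BS$, where $S=\Lambda\rtimes G$ is the space group. A
topological term assigns a phase $\Phi$ to it. As in ref.~\cite{V}, we
require that $\Phi$ be invariant under orientation preserving
diffeomorphisms, multiplicative on disjoint unions, and unchanged when a
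curve of trivial monodromy is cut and capped off. Every bordism is a
sequence of handle attachments. These requirements therefore say that $\Phi$
is a character of $\Omega_2(BS)=H_2(S,\Z)$, or equivalently a central
extension of $S$ by $U(1)$ (cf.\ refs.~\cite{Sh,BT}).

With a suitable orientation convention, $\Phi$ reduces to the $B$-term on
untwisted surfaces when this extension restricts to $\hat\Lambda$. A lift of
$G$ supplies such an extension, namely $\hat\Lambda\rtimes G$. Conversely,
conjugation in any such extension defines a lift. Hence $B$ descends if and
only if the $B$-term extends to $T^D/G$ compatibly with modular invariance
and factorization at every genus.

\subsection{A Single Twist}

Let $g$ have order $n$, and put $N_g=1+g+\cdots+g^{n-1}$. Over the invariant
sublattice $L^g$, the map $\hat g$ is multiplication by a character $\rho$
of $L^g$. This is the phase which gives rise to the momentum shift of
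ref.~\cite{S}. Define
\begin{equation}
\chi_g(y)=b(y,N_gy).
\label{chi}
\end{equation}
Since $b(y,g^ky)\,b(y,g^{-k}y)=1$, we have $\chi_g=1$ for odd $n$ and
$\chi_g(y)=b(y,g^{n/2}y)$ for even $n$. It follows that $\chi_g$ is a
character with values $\pm1$. It is trivial on $\ker N_g$, so it depends
only on $N_gy$.

The map $\hat g^{\,n}$ is a character of $L$. To compute it, apply $\hat g$
to $R=Y\,\hat g(Y)\cdots\hat g^{\,n-1}(Y)$, which lies over $N_gy\in L^g$.
This gives $\rho(N_gy)\,R=Y^{-1}R\,\hat g^{\,n}(Y)$, and hence
\begin{equation}
\hat g^{\,n}(Y)=\rho(N_gy)\,\chi_g(y)\,Y .
\label{power}
\end{equation}
For $\rho=1$ this is the order doubling formula of refs.~\cite{Lep,HM}. We
shall use it in the opposite direction: $\hat g^{\,n}=1$ holds exactly when
\begin{equation}
\rho(N_gy)=\chi_g(y)\qquad\mbox{for all }y\in L .
\label{forced}
\end{equation}
The sign of $E^{\alpha_1+\alpha_2}$ in the $SU(3)$ model of ref.~\cite{S} is
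an instance of eq.~(\ref{forced}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Consistency Condition}

In this section we determine when the signs (\ref{forced}) of different
twists are compatible, and we show that there is no further obstruction.

\subsection{Statement of the Condition}

Let $P\subset SO(4)$ be a finite group which acts on a pair $(L,b)$. The
embedding in $SO(4)$ is auxiliary and need not be related to the action on
$L$. A nontrivial element of $P$ fixes either no point of $S^3$ or one great
circle. Let $\Delta$ be the union of these circles. Choose a finite
$P$-invariant set of vertices in $\Delta$ which contains all intersection
points and meets every circle. Then $\Delta$ is a graph, possibly with
loops.

An element which maps an edge $e$ to itself fixes the midpoint of $e$. Since
the midpoint is not an intersection point, the element fixes the whole
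circle containing $e$. The stabilizer of $e$ is therefore a cyclic group
$\langle g_e\rangle$ of some order $n_e$. We write $N_e=N_{g_e}$ and
$\chi_e=\chi_{g_e}$. Let ${\cal E}$ contain one oriented edge from each
orbit, and let $e^-$ and $e^+$ be the initial and final vertices of $e$.

A {\em test datum} consists of vectors $f_v\in L\otimes\R$, one for each
vertex, and $y_e\in L$, one for each $e\in{\cal E}$, such that
\begin{equation}
f_{gv}=gf_v,\qquad f_v-f_{v'}\in L,\qquad N_ey_e=f_{e^+}-f_{e^-}
\label{test}
\end{equation}
for all $g\in P$, all vertices $v,v'$ and all $e\in{\cal E}$. We claim that
{\em $P$ lifts on $(L,b)$ if and only if every test datum satisfies}
\begin{equation}
\sigma\equiv\prod_{e\in{\cal E}}b(y_e,N_ey_e)=1 .
\label{main}
\end{equation}
If $\Delta$ is empty there is no condition.

For the pair (\ref{bB}), eq.~(\ref{main}) is eq.~(\ref{new}). For a Narain
lattice we have $y\cdot N_ey=(N_ey)^2/n_e$, and the condition reads
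\begin{equation}
\sum_{e\in{\cal E}}\frac{(f_{e^+}-f_{e^-})^2}{n_e}\in2\Z .
\label{mainN}
\end{equation}
Together with sect.~2.1, the claim gives (A). Up to adding a common
invariant vector to the $f_v$, the test data form a finitely generated
abelian group on which $\sigma$ is a character. Only its generators need to
be examined.

The hypothesis of (A) holds for every finite subgroup of $G_2$, and so of
$SU(3)$. Indeed, a nontrivial 2-group has a central involution, and the
centralizer of an involution in $G_2$ is $SO(4)$.

\subsection{Derivation}

Remove from $S^3$ an invariant open neighborhood of $\Delta$, made of a ball
around each vertex and a tube along each edge. The remainder $\tilde M$ is
connected and $P$ acts freely on it. Thus $M=\tilde M/P$ is a compact
oriented three-manifold. Its boundary is $A\cup A'$. Here $A$ comes from the
tubes and is a disjoint union of annuli $A_e$, $e\in{\cal E}$, while $A'$
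comes from the holed spheres around the vertices. Let $\mu_e$ be the core
circle of $A_e$, oriented so that $\mu_e$ and the direction of $e$ form a
positive frame of $\partial M$.

The group $\Pi=\pi_1(M)$ maps onto $P$, and we may take $g_e$ to be the
image of $\mu_e$. The sphere is recovered from $\tilde M$ by attaching the
tubes as 2-handles and the balls as 3-handles. Hence $\pi_1(\tilde M)$ is
normally generated by the meridians of the tubes, and
\begin{equation}
P=\Pi/\langle\!\langle\,\mu_e^{\,n_e}:e\in{\cal E}\,\rangle\!\rangle .
\label{pres}
\end{equation}
We regard $L$ as a local system on $M$. In the appendix we show that the
fundamental group of a compact oriented three-manifold always lifts. Every
lift of $\Pi$ gives characters $\rho_e$ of $L^{g_e}$, by which $\hat\mu_e$
acts over invariant vectors. We shall find all collections $(\rho_e)$ which
arise in this way.

Since $H_1(A_e,L)=L^{g_e}$, we can define
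\begin{equation}
Z=\ker\Bigl(\ \bigoplus_{e\in{\cal E}}L^{g_e}=H_1(A,L)\longrightarrow
H_1(M,L)\Bigr).
\end{equation}
Let us first show that
\begin{equation}
Z=\bigl\{\,(f_{e^+}-f_{e^-})_{e\in{\cal E}}\ \bigm|\
f_{gv}=gf_v,\ \ f_v-f_{v'}\in L\,\bigr\}.
\label{Zf}
\end{equation}
The group $Z$ is the image of $H_2(M,A;L)\to H_1(A,L)$. By Lefschetz duality
it is the image of the restriction
$H^1(M,A';L)\to H^1(A,\partial A;L)=\bigoplus L^{g_e}$. A class in
$H^1(M,A';L)$ is represented by a $P$-equivariant $L$-valued 1-cocycle $w$
on $\tilde M$ which vanishes on the holed spheres. Its image $(z_e)$ is
given by the values of $w$ on paths which run along the tubes.

Such a cocycle vanishes on the meridians, which generate $H_1(\tilde M,\Z)$.
So $w=\delta\varphi$ for an $L$-valued 0-cochain $\varphi$. The average
$f(x)=|P|^{-1}\sum_gg^{-1}\varphi(gx)$ is equivariant and also satisfies
$\delta f=w$. It differs from $\varphi$ by a constant, so all its values are
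congruent modulo $L$. It takes a constant value $f_v$ on the holed sphere
around $v$, and $z_e=f_{e^+}-f_{e^-}$. Conversely, any family $f_v$ as in
eq.~(\ref{Zf}) lies in one $P$-stable coset of $L$. Because $P$ acts freely
on $\tilde M$, the family extends to an equivariant 0-cochain $f$ with
values in this coset, and $w=\delta f$ is a cocycle of the required kind.
This proves eq.~(\ref{Zf}).

Next we show that every lift of $\Pi$ obeys
\begin{equation}
\prod_{e\in{\cal E}}\rho_e(z_e)=1\qquad\mbox{for all }(z_e)\in Z .
\label{recip}
\end{equation}
Represent $(z_e)$ by a cocycle $w$ as above. It defines a flat bundle on $M$
with structure group $L\rtimes\Pi$. The given lift defines a central
extension $\hat L\rtimes\Pi$ of this group. Lift the holonomy of each 1-cell
to the extension and multiply around each 2-cell. The result is a
$U(1)$-valued 2-cocycle on $M$. Its class evaluates to 1 on $\partial M$,
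which is a boundary.

We can compute the same number with any cell decomposition of $\partial M$.
On $A'$ the holonomies lie in the subgroup $\Pi$, over which the extension
splits, so $A'$ contributes nothing. Cut $A_e$ open into a square. Its two
pairs of opposite sides have holonomies $\mu_e$ and $z_e$. It contributes
the commutator of their lifts, which is $\rho_e(z_e)$. This proves
eq.~(\ref{recip}).

Any other lift of $\Pi$ is obtained by multiplying the given one by a
1-cocycle $u$ with values in $L^\vee$. This multiplies $\rho_e$ by the
restriction of $u(\mu_e)$ to $L^{g_e}$. Now
$H^1(\Pi,L^\vee)=\Hom(H_1(M,L),U(1))$, and a character of a subgroup of an
abelian group always extends. The possible changes of $(\rho_e)$ are
therefore all the characters of $\bigoplus L^{g_e}$ which are trivial on
$Z$. In view of eq.~(\ref{recip}), {\em the collections $(\rho_e)$ realized
by lifts of $\Pi$ are exactly the characters trivial on $Z$.}

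By eq.~(\ref{pres}), a lift of $P$ is a lift of $\Pi$ with
$\hat\mu_e^{\,n_e}=1$ for all $e$. By eq.~(\ref{forced}), this prescribes
$(\rho_e)$ on the subgroup $\bigoplus N_eL$ to be the character
$(N_ey_e)\mapsto\prod\chi_e(y_e)$. This character has an extension which is
trivial on $Z$ if and only if it is trivial on $Z\cap\bigoplus N_eL$. By
eq.~(\ref{Zf}), that is the condition (\ref{main}). The proof of (A) is
complete.

\subsection{Two Special Cases}

Let $K=\{1,t_1,t_2,t_3\}\cong\Z_2\times\Z_2$, embedded in
$SO(3)\subset SO(4)$. The graph has two vertices, both fixed by $K$, and
three orbits of edges joining them. Hence $K$ lifts if and only if
\begin{equation}
b(y_1+y_2+y_3,\,z)=1\qquad\mbox{whenever}\qquad
z=(1+t_a)\,y_a\quad(a=1,2,3).
\label{klein}
\end{equation}
For a Narain lattice the left side is $(-1)^{z^2/2}$. If $z^2/2$ is odd,
eq.~(\ref{forced}) makes each of the three involutions act on $V(z)$ as
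$-1$, which contradicts $t_1t_2t_3=1$.

Next let $P\subset U(2)$. Then $\Delta$ consists of the disjoint unit
circles of the complex lines fixed by nontrivial elements. We call these
lines {\em mirrors}. For a mirror $\ell$, let $\langle g_\ell\rangle$ be its
pointwise stabilizer and $C_\ell$ its stabilizer. Let $h_\ell\in C_\ell$
rotate $\ell$ by the least positive angle, with $h_\ell=1$ if
$C_\ell=\langle g_\ell\rangle$. Take a single $C_\ell$-orbit of vertices on
each circle. A test datum then consists of a $g_\ell$-invariant vector
$f_\ell$ and a vector $y_\ell\in L$ for each orbit of mirrors. All
$P$-translates of all the $f_\ell$ must be congruent modulo $L$, and
\begin{equation}
N_{g_\ell}\,y_\ell=(h_\ell-1)f_\ell,\qquad
\sigma=\prod_{\rm orbits}\sigma_\ell,\qquad
\sigma_\ell=\chi_{g_\ell}(y_\ell).
\label{u2}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
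\section{Groups Which Are Never Obstructed}

In this section we prove (B). Suppose first that $G$ contains no
$\Z_2\times\Z_2$. Its Sylow 2-subgroup is then cyclic or generalized
quaternion \cite{Br}. Such a group embeds in $SU(2)$ and acts freely on
$S^3$. The graph $\Delta$ is empty, so $G$ lifts on every pair $(L,b)$.

Now let $G$ contain $K\cong\Z_2\times\Z_2$. In sect.~6.2 we exhibit an even
lattice $\Gamma_0$ on which $K$ does not lift. Let $L$ be the induced
$G$-lattice, an orthogonal sum of $[G:K]$ copies of $\Gamma_0$, with $b$ as
in eq.~(\ref{bN}). It contains $\Gamma_0$ as a $K$-invariant sublattice, so
$G$ does not lift on $L$. Since $H^2(G,L^\vee)=\Hom(H_2(G,L),U(1))$, there
is a 2-cycle $\xi$ with $o(\xi)\ne1$.

We replace $L$ by a lattice which carries a universal 2-cycle. Take an exact
sequence
\begin{equation}
0\to J^*\to F_2\to F_1\to F_0\to\Z\to0
\label{res}
\end{equation}
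with finitely generated free $\Z G$-modules $F_k$. The dual of $J^*$ is
$J={\rm coker}(F_1^*\to F_2^*)$. Every $g\ne1$ has trace $-1$ on $J$, so $G$
acts faithfully. Moreover, naturally in $L$,
\begin{equation}
\Hom_G(J,L)=\ker(F_2\otimes_GL\to F_1\otimes_GL).
\end{equation}
The right side is the group of 2-cycles. Thus $\xi$ is an equivariant map
$\phi:J\to L$, and it is the image under $\phi$ of the 2-cycle given by the
identity of $J$. The obstruction $o_J$ of the pair $(J,\phi^*b)$ takes the
value $o(\xi)$ on that cycle, so it is nontrivial.

For each subgroup $H\subset G$, dimension shifting along eq.~(\ref{res})
gives
\begin{equation}
H^2(H,J^\vee)\cong H^3(H,J^*)\cong\hat H^0(H,\Z)=\Z/|H|\Z ,
\end{equation}
and restriction from $G$ to $H$ is reduction modulo $|H|$. By
eq.~(\ref{two}), $o_J$ is the class $|G|/2$. Its restriction to $H$ vanishes
exactly when $[G:H]$ is even.

It remains to turn $J$ into a string background. Pull back the inner product
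of $L$ by $\phi$, and add a large even multiple of a positive definite
invariant integral form. This makes $\Lambda=J$ a positive definite even
lattice with $\phi^*b(w,w')=(-1)^{w\cdot w'}$. Following ref.~\cite{EN},
choose $B$ with $w\cdot Bw'\equiv w\cdot w'$ mod 2. Then eq.~(\ref{inv})
holds and the pair (\ref{bB}) is $(J,\phi^*b)$. So $B$ descends for all
subgroups of even index. On the other hand, the Narain lattice (\ref{Gamma})
contains the vectors $(\frac12w,w)$, $w\in\Lambda$. They form an invariant
isometric copy of $\Lambda$. Hence $G$ does not lift on $\Gamma$, and (B) is
proved.

In particular, every 2-group which is neither cyclic nor generalized
quaternion has an obstructed background that none of its proper subgroups
detects.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Supersymmetric Orbifolds}

In this section we prove (C). We take $\Lambda\subset\C^3$, $G\subset SU(3)$
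and $b$ as in eq.~(\ref{bB}). The possible point groups and lattices are
listed in ref.~\cite{FRTV}, but we shall not need the list.

\subsection{The Sign of an Involution}

Every involution of $SU(3)$ has the form $t$ of eq.~(\ref{tjs}) in suitable
coordinates. The parity condition in (C) means $\chi_t\ne1$. The sign
$\chi_t(y)$ depends only on the first coordinate $y^1$, and it is trivial on
$\Lambda^t$.

Suppose that $t=g^2$, where $g\in G$ has the same fixed plane as $t$. Then
$N_g=2(1+t)$, and so
\begin{equation}
\chi_t=\chi_g=\chi_t^2=1 .
\label{square}
\end{equation}

Suppose instead that $j\in G$ and $\chi_t\ne1$. After an overall complex
rescaling of the coordinates, the first coordinates of the vectors of
$\Lambda$ fill $\Z[i]$. Call a Gaussian integer odd if $1+i$ does not divide
it. Since $\chi_t$ is $j$-invariant, $\chi_t(y)=-1$ exactly when $y^1$ is
odd. The lattice $\Lambda^t$ is an ideal of $\Z[i]$ which contains
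$(1+t)\Lambda=2\Z[i]$ and has no odd element. Hence
\begin{equation}
\Lambda^t=(1+i)\Z[i]\quad\mbox{(case (i))},\qquad\mbox{or}\qquad
\Lambda^t=2\Z[i].
\label{alt}
\end{equation}
Consider a mirror with $g_\ell=t$ and $h_\ell=j$, and write
$f_\ell=(f,0,0)$. Eq.~(\ref{u2}) becomes $2y^1_\ell=(i-1)f$. It can be
solved if and only if $f\in(1+i)\Z[i]$, and then
\begin{equation}
\sigma_\ell=-1\quad\Longleftrightarrow\quad f\notin2\Z[i].
\label{sign}
\end{equation}

Below, groups are embedded in $U(2)$ by their action on the plane
$W=\{x^3=0\}$. We write $c=\diag(-1,-1,1)$ and $t'=ct$, and we denote the
first two coordinate lines by $\ell$ and $\ell'$. An element which fixes a
mirror has eigenvalues $1,\omega,\omega^{-1}$ on $\C^3$. The vectors $f_v$
attached to a mirror therefore lie on that mirror.

\subsection{The Two Obstructions}

In case (i), take $P=\langle j,t\rangle\cong\Z_2\times\Z_4$. Its mirrors are
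$\ell$ and $\ell'$. The vectors $f_\ell=(1+i,0,0)\in\Lambda$ and
$f_{\ell'}=0$ give a test datum with $\sigma=-1$. So $B$ does not descend.

In case (ii), take $P=\langle s,t\rangle\cong\Z_8\rtimes\Z_2$, where $s^2=j$
and $tst=s^5$. The elements outside $\langle j,t\rangle$ square to $\pm i$
on $W$ and fix no line. Thus $\ell$ and $\ell'$ are the only mirrors, and
they form a single orbit. By the previous paragraph we may assume
$\Lambda^t=2\Z[i]$. Applying $s$, we see that the second coordinates of
$\Lambda$ also fill $\Z[i]$ and that $\Lambda\cap\ell'=2\Z[i]$.

Choose $y\in\Lambda$ with $y^1=1$. Then
$(1+j)y=(1+i)(1,y^2,0)\in\Lambda$. Since $(1+i,0,0)\notin\Lambda$, the
coordinate $y^2$ is odd. Consequently $\Lambda$ contains
\begin{equation}
(1+i)(-1,1,0)=(s-1)f_\ell,\qquad\mbox{where }f_\ell=(1+i,0,0).
\end{equation}
All translates of $f_\ell$ are thus congruent, and $f_\ell$ gives a test
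datum. Its sign is $-1$ by eq.~(\ref{sign}). Again $B$ does not descend.

\subsection{Absence of Other Obstructions}

Assume now that no involution with $\chi_t\ne1$ satisfies (i) or (ii). We
show that a Sylow 2-subgroup $P$ lifts. Cyclic groups are covered by (B).

A non-cyclic abelian 2-subgroup of $G$ is diagonal in suitable coordinates
and contains all three diagonal involutions. Each coordinate line then meets
$\Lambda$ in a lattice of rank two, so all eigenvalues are fourth roots of
unity. Up to the order of the coordinates, the subgroup is one of
\begin{equation}
\Z_2\times\Z_2,\qquad\langle j,t\rangle,\qquad\Z_4\times\Z_4 .
\label{three}
\end{equation}

Let us first take $P$ to be one of these. The first has no nonzero invariant
vector, so it lifts by eq.~(\ref{klein}). For the third, all signs are
trivial by eq.~(\ref{square}). For the second, $1+t+t'+c=0$ gives
$\chi_t\chi_{t'}\chi_c=1$, and eq.~(\ref{square}) applied to $c=(jt)^2$
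gives $\chi_c=1$. Hence $\chi_t=\chi_{t'}$, and we may suppose this
character to be nontrivial. The second alternative of eq.~(\ref{alt}) then
holds for both involutions. By eq.~(\ref{sign}), $\sigma_\ell=-1$ exactly
when $f_\ell\notin\Lambda$, and likewise for $\ell'$. Since
$f_\ell\equiv f_{\ell'}$, the two signs agree and $\sigma=1$.

Let us next take $P$ non-abelian. Its irreducible representations have
dimensions which are powers of two, so $\C^3$ is the sum of an irreducible
plane $W$ and a line. The commutator subgroup is a nontrivial 2-subgroup of
$SU(W)$ and therefore contains $c$. We show that every mirror has
$\sigma_\ell=1$ in every test datum.

Choose the mirror $\ell$ as the first coordinate line. Its stabilizer
$C_\ell$ is diagonal and contains $t$ and $c$, so it is one of the groups
(\ref{three}). A proper subgroup of a 2-group is smaller than its
normalizer. Hence some $r\in P$ normalizes $C_\ell$ and exchanges $\ell$
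with $\ell'$. The square $r^2\in C_\ell$ is a scalar on $W$, and replacing
$r$ by $rt$ reverses the sign of this scalar. So we may assume that the
scalar is $1$ or $i$. After adjusting the phase of $x^2$, we have
\begin{equation}
r=X:(x^1,x^2,x^3)\mapsto(x^2,x^1,-x^3)\qquad\mbox{or}\qquad r=s .
\end{equation}

If $C_\ell\cong\Z_4\times\Z_4$, then $\sigma_\ell=1$ by eq.~(\ref{square}).

If $C_\ell\cong\Z_2\times\Z_2$, then $r=X$ and we may take $h_\ell=c$. The
line $x^1=x^2$ in $W$ is a mirror, so $f_\ell=(f,0,0)$ differs from a point
of this line by some $w\in\Lambda\cap W$. The vector $y=(X-1)w=(-f,f,0)$
solves eq.~(\ref{u2}). As $XtX=t'$ equals $-t$ on $W$, we obtain
\begin{equation}
\sigma_\ell=\chi_t(Xw)\,\chi_t(w)=b(w,t'w)\,b(w,tw)=1 .
\end{equation}

Finally let $C_\ell\cong\Z_2\times\Z_4$. Since $r$ normalizes it, it equals
$\langle j,t\rangle$. We may assume $\chi_t\ne1$. As (i) and (ii) are
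excluded, $\Lambda^t=2\Z[i]$ and $r=X$. It follows that
$\Lambda\cap W\subset\Z[i]^2$ and that this lattice meets each coordinate
line in $2\Z[i]$. The $\Z[i]$-module $(\Lambda\cap W)/2\Z[i]^2$ thus injects
into $\Z[i]/2\Z[i]$ by either coordinate. The three ideals of this ring have
different orders, and their automorphisms are multiplications by units.
Hence there is $u\in\{1,i\}$ such that
\begin{equation}
x^2\equiv ux^1\ \ {\rm mod}\ 2\qquad\mbox{for all }x\in\Lambda\cap W .
\label{graph}
\end{equation}
The line $x^2=ux^1$ in $W$ is the mirror of $X$ or of $jXt$. So
$f_\ell=(f,0,0)$ is congruent to a point of this line, and
eq.~(\ref{graph}) gives $f\in2\Z[i]$. By eq.~(\ref{sign}), $\sigma_\ell=1$.
This completes the proof of the criterion in (C). Examples of both cases
follow in sect.~6.

As a consequence, eq.~(\ref{inv}) is the only condition on $B$ for every
point group in $SU(3)$ which does not contain $\Z_2\times\Z_4$, and also for
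$\Z_4\times\Z_4$, whatever the lattice.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}

In this section we give four backgrounds which satisfy eq.~(\ref{inv}) and
violate eq.~(\ref{main}). In the first two, $\Lambda$ is the lattice of
integer vectors with even coordinate sum, the twists are diagonal sign
changes, and $B^{IJ}=\pm\frac12$ for all $I\ne J$. For such a twist $U$, let
$w_+$ and $w_-$ be the sums of the preserved and of the reversed coordinates
of $w$. Then $w_+\equiv w_-$ mod 2, and
$w\cdot(B-U^TBU)w'\equiv w_+w'_-+w_-w'_+\equiv0$ mod 2, as required.

\subsection{A Three-Torus}

Let $D=3$, $B^{IJ}=\frac12$ for $I<J$, $t_1=\diag(-1,1,1)$ and
$t_2=\diag(1,-1,1)$. The vectors
\begin{equation}
z=(0,0,2),\qquad y_1=y_3=(1,0,1),\qquad y_2=(0,1,1)
\end{equation}
satisfy $z=(1+t_a)y_a$ and $b(y_a,z)=-1$. By eq.~(\ref{klein}), $B$ does not
descend. The space group is $Fmm2$, for which a nonzero differential in mod
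2 cohomology was computed in ref.~\cite{LY}.

No example exists with $D\le2$. A non-cyclic 2-subgroup of $GL(2,\Z)$ is
either $\Z_2\times\Z_2$ without invariant vectors, which lifts by
eq.~(\ref{klein}), or the group of signed permutations of a basis. In the
latter case $b=\pm1$, and the corresponding maps $Y_k\mapsto Y_l^{\pm1}$ of
two generators of $\hat\Lambda$ form a lift.

\subsection{A Four-Torus on Which No Shift Helps}

Let $D=4$, with indices $0,1,2,3$. Let $t_a$ preserve the coordinates $0$
and $a$ and reverse the other two. Take
\begin{equation}
B^{01}=B^{02}=B^{03}=\tfrac12,\qquad B^{12}=B^{23}=B^{31}=-\tfrac12 .
\end{equation}
In the notation $(q;w)$ of eq.~(\ref{Gamma}), consider
\begin{equation}
y_1=(\tfrac14,0,-\tfrac14,\tfrac12;\ 1,0,1,0),\qquad
z=(1+t_1)y_1=(\tfrac12,0,0,0;\ 2,0,0,0).
\end{equation}
For $y_1$ we find $q+\frac12Bw=\frac12(1,-1,-1,1)\in\Lambda^*$, so
$y_1\in\Gamma$. Cyclic permutations of the indices $1,2,3$ preserve $B$ and
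$z$, and they produce $y_2$ and $y_3$. Since $z^2=2$, eq.~(\ref{klein})
fails on the Narain lattice itself. This group $\Z_2\times\Z_2$ of geometric
symmetries cannot act on the string theory, even when combined with
arbitrary left- and right-moving shifts. Its Narain lattice is the
$\Gamma_0$ of sect.~4.

\subsection{The Point Group $\Z_2\times\Z_4$}

Let $G=\langle j,t\rangle$ and
\begin{equation}
\Lambda=\{x\in\Z[i]^3\mid x^1\equiv x^2\ {\rm mod}\ (1+i)\},\qquad
x\cdot Bx'=\tfrac12\,{\rm Re}\bigl[(1+i)(x^1x'^2-x^2x'^1)\bigr].
\end{equation}
Both generators reverse the sign of $B$. On $\Lambda$ the quantity in square
brackets lies in $2\Z[i]$, so eq.~(\ref{inv}) holds. For $y=(1,1,0)$ we have
$y\cdot Bty=-1$, and $\Lambda^t=(1+i)\Z[i]$. This is case (i).

\subsection{The Point Group $\Z_8\rtimes\Z_2$}

Let $G=\langle s,t\rangle$, and let $\Lambda$ be spanned by
$y_k=s^k(1,1,1)$, $k\in\Z_8$. The relations among these vectors are
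generated by $y_k+y_{k+2}+y_{k+4}+y_{k+6}=0$, and $y_0,\ldots,y_5$ is a
basis. The lattice is $t$-invariant because
\begin{equation}
ty_k=y_{5k+2}-y_{5k+1}-y_{5k+3}.
\label{ty}
\end{equation}
Choose $B$ so that $b(y_k,y_l)=-1$ if $k-l\equiv2$ mod 4, and $b(y_k,y_l)=1$
otherwise. This respects the relations and is $s$-invariant.

To check invariance under $t$, note that $b$ factors through
$(\Z/2\Z)^4$, where $y_k$ maps to the basis vector $\epsilon_k$, $k$ mod 4.
There $t$ acts as $\epsilon_k\mapsto\epsilon_k+\nu$ with
$\nu=\sum_k\epsilon_k$. Since $b(\epsilon_k,\nu)=-1$ for every $k$, the form
is preserved. Moreover $\chi_t(y_0)=-1$, so this is case (ii).

The lattice $\Lambda\cap W=(1+s^2)\Lambda$ is spanned over $\Z[i]$ by
$(1+i)(1,1,0)$ and $(1+i)(i,1,0)$. Its vectors obey $x^1\equiv x^2$ mod 2,
so (i) holds neither for $t$ nor for $t'$. By (C), $B$ descends for every
proper subgroup of $G$. No commuting pair of twists reveals the obstruction.

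The failure can be confirmed without sect.~3. Suppose that $G$ lifts, and
put $Y_k=\hat s^k(Y_0)$. The products $Y_0Y_2Y_4Y_6$ and $Y_1Y_3Y_5Y_7$ are
the same phase $\kappa$. By eq.~(\ref{ty}) and $ts=s^5t$, there is a phase
$\lambda$ with
$\hat t(Y_k)=\lambda\,Y_{5k+2}Y_{5k+1}^{-1}Y_{5k+3}^{-1}$ for all $k$.
When $\hat t$ is applied twice, $\lambda$ cancels and we get
\begin{equation}
\hat t^{\,2}(Y_0)=(Y_4Y_0Y_6Y_2)\,Y_0\,(Y_1Y_7Y_5Y_3)^{-1}
=(-\kappa)\,Y_0\,\kappa^{-1}=-Y_0 ,
\end{equation}
in contradiction with $t^2=1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}

We have seen that the condition (\ref{inv}) of ref.~\cite{S} guarantees a
consistent background on $T^D/G$, for all lattices, precisely when $G$ has
no subgroup $\Z_2\times\Z_2$. This class contains all finite subgroups of
$SU(2)$. For the other finite subgroups of $G_2$ the additional condition is
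eq.~(\ref{new}). It consists only of signs, and yet it excludes some
discrete values of $B$ on supersymmetric orbifolds of $T^6$. There is no
conflict with the modular invariance proved in ref.~\cite{S}: in the
excluded cases that construction gauges a group larger than $G$.

Three limitations should be noted. First, (B) concerns all finite groups,
but the explicit criterion (A) requires the Sylow 2-subgroup to embed in
$SO(4)$. Second, (C) treats pure rotations, as does ref.~\cite{S}. We have
not classified the backgrounds for space groups with roto-translations.
Third, a lift on $\Gamma$ which involves asymmetric twists or translations
of $x$ can still have a global anomaly. Eq.~(\ref{mainN}) decides whether
the group acts at all, and an anomaly analysis such as that of
refs.~\cite{CP,Ta} must follow before it is gauged. When $B$ descends, no
such step is needed for the bosonic sigma model, by sect.~2.3.

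%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Here we prove the lemma used in sect.~3.2: {\em if $M$ is a compact
connected oriented three-manifold, then $\Pi=\pi_1(M)$ lifts on every pair
$(L,b)$ on which it acts.} It may be compared with Tits's lift of braid
groups \cite{Tits}, and with Demeio's theorem that the corresponding
obstruction for Brauer classes of tori vanishes over local and global fields
\cite{De}.

Let $w_{gh}=w_g+gw_h$ be any 1-cocycle of $\Pi$ with values in $L$. Choose
maps $\hat g$ as in eq.~(\ref{obs}) and elements $Y_g\in\hat L$ over $w_g$.
Define phases $\gamma_{g,h}$ by
\begin{equation}
Y_g\,\hat g(Y_h)=\gamma_{g,h}\,Y_{gh}.
\end{equation}
The product $Y_g\,\hat g(Y_h)\,\hat g\hat h(Y_k)$ can be evaluated by first
combining either its first two or its last two factors. Comparing the
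results gives
\begin{equation}
o_{g,h}(gh\,w_k)\;\gamma_{g,h}\,\gamma_{gh,k}=\gamma_{h,k}\,\gamma_{g,hk}.
\end{equation}
Thus the cup product $o\cup w$ is trivial in $H^3(\Pi,U(1))$ for every $w$.

Suppose that $M$ is closed. We have $H^1(M,L)=H^1(\Pi,L)$, and by Poincar\'e
duality the cup product identifies
\begin{equation}
H^2(M,L^\vee)\cong\Hom\bigl(H^1(M,L),U(1)\bigr).
\end{equation}
Hence the image of $o$ in $H^2(M,L^\vee)$ is trivial. The space $B\Pi$ is
obtained from $M$ by attaching cells of dimension at least three, so
$H^2(\Pi,L^\vee)\to H^2(M,L^\vee)$ is injective. Therefore $o$ is trivial.

If $M$ has a boundary, let $M'$ be its double. It is closed and oriented,
and it retracts onto $M$. The group $\pi_1(M')$ acts on $(L,b)$ through the
retraction, and it lifts by the closed case. Composing this lift with
$\Pi\to\pi_1(M')$ gives a lift of $\Pi$.

\begin{thebibliography}{99}
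\bibitem{S} M. Sakamoto, {\em Topological aspects of an antisymmetric
background field on orbifolds}, preprint NBI-HE-93-01 (January 1993).
\bibitem{MS} J. O. Madsen and M. Sakamoto, {\em Topological terms in string
theory on orbifolds}, Phys. Lett. B322 (1994) 91.
\bibitem{Lep} J. Lepowsky, {\em Calculus of twisted vertex operators},
Proc. Natl. Acad. Sci. USA 82 (1985) 8295.
\bibitem{HM} J. A. Harvey and G. W. Moore, {\em An uplifting discussion of
T-duality}, arXiv:1707.08888.
\bibitem{MoS} S. M\"oller and N. R. Scheithauer, {\em Dimension formulae and
generalised deep holes of the Leech lattice vertex operator algebra},
Ann. of Math. 197 (2023) 221.
\bibitem{Tits} J. Tits, {\em Normalisateurs de tores I}, J. Algebra 4 (1966)
96.
\bibitem{CWW} M. Curtis, A. Wiederhold and B. Williams, {\em Normalizers of
maximal tori}, Lecture Notes in Math. 418 (1974) 31.
\bibitem{Ok} M. Okada, {\em On the symmetry of odd Leech lattice CFT},
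arXiv:2412.19430.
\bibitem{GK} T. Gem\"unden and C. A. Keller, {\em Non-abelian orbifolds of
lattice vertex operator algebras}, arXiv:1909.09626.
\bibitem{Sh} E. R. Sharpe, {\em Discrete torsion and gerbes I},
hep-th/9909108.
\bibitem{GSW} K. Gawedzki, R. R. Suszek and K. Waldorf, {\em WZW
orientifolds and finite group cohomology}, hep-th/0701071.
\bibitem{CMM} P. Cheng, I. V. Melnikov and R. Minasian, {\em Flat
equivariant gerbes: holonomies and dualities}, arXiv:2207.06885.
\bibitem{BT} P. Boyle Smith and Y. Tachikawa, {\em On generalised discrete
torsion}, arXiv:2604.01225.
\bibitem{CV} L. S. Charlap and A. T. Vasquez, {\em Characteristic classes
for modules over groups I}, Trans. Amer. Math. Soc. 137 (1969) 533.
\bibitem{PS} A. Petrov and A. Skorobogatov, {\em On spectral sequences for
semiabelian varieties over non-closed fields}, arXiv:2411.15353.
\bibitem{To} B. Totaro, {\em Cohomology of semidirect product groups},
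J. Algebra 182 (1996) 469.
\bibitem{LY} C. Liu and W. Ye, {\em Crystallography, group cohomology, and
Lieb-Schultz-Mattis constraints}, arXiv:2410.03607.
\bibitem{CP} P. Cheng and H. Parra De Freitas, {\em Dai-Freed anomalies and
level matching in heterotic asymmetric orbifolds}, arXiv:2604.19634.
\bibitem{Ta} M. Tartaglia, {\em Modular invariance and Dai-Freed anomalies
of Type II asymmetric orbifolds}, arXiv:2612.19257.
\bibitem{Br} K. S. Brown, {\em Cohomology of Groups} (Springer, 1982).
\bibitem{V} C. Vafa, {\em Modular invariance and discrete torsion on
orbifolds}, Nucl. Phys. B273 (1986) 592.
\bibitem{EN} F. Englert and A. Neveu, Phys. Lett. B163 (1985) 349.
\bibitem{FRTV} M. Fischer, M. Ratz, J. Torrado and P. K. S. Vaudrevange,
{\em Classification of symmetric toroidal orbifolds}, arXiv:1209.3906.
\bibitem{De} J. Demeio, {\em The Brauer group of tori}, arXiv:2410.20616.
\end{thebibliography}

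\end{document}
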